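\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{subsection}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Bohr's phenomenon without local constants]{Bohr's phenomenon for Lorentz sequence spaces\\ without local constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic estimates of Defant, Galicer, Mansilla, Masty{\l}o and Muro for the Bohr radii of the Lorentz spaces $\ell_{r,s}^n$. It uses neither projection constants nor Gordon--Lewis constants. For $r\le 2$ the lower bound comes from one application of Cauchy's inequality, for all $s$ at once, and all upper bounds come from one random polynomial. One clause of the original theorem needs a correction: for $r>2$ the Bohr radius is asymptotic to $\sqrt{\log n/n}$ exactly when $s\le r$, and not when $s\ge r$.
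\end{abstract}

\maketitle

\section*{Introduction}

Bohr's phenomenon compares a bounded holomorphic function with the series of the absolute values of its monomial terms. In high dimensions the comparison depends on the geometry of the domain, and beyond the polydisc it is usually studied through the local theory of Banach spaces. Our goal is to show that, for the known asymptotic estimates recalled in \eqref{orders} and \eqref{gap} below, direct estimates of coefficients are enough.

\medskip
\noindent{\bf The Bohr radius.}
Let $B$ be the open unit ball of a lattice $X_n=(\CC^n,\|\cdot\|)$ and let $J$ be a set of multi-indices. The Bohr radius $K(B,J)$ is the supremum of all $0<\rho<1$ such that
\[
\sup_{z\in\rho B}\,\sum_{\alpha\in J}|c_\alpha z^\alpha|\le \sup_{z\in B}|f(z)|
\]
for every bounded holomorphic function $f=\sum_{\alpha\in J}c_\alpha z^\alpha$ on $B$. We write $K(B)$ when $J$ contains all multi-indices. Bohr's theorem \cite{Bohr} says that $K(\DD)=1/3$. After the work of Boas and Khavinson \cite{BK}, the order of $K(\DD^n)$ was found by Defant, Frerick, Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite{DFOOS}. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} then proved that
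\begin{equation}\label{BPS}
\lim_{n\to\infty}K(\DD^n)\Big/\sqrt{\frac{\log n}{n}}=1 .
\end{equation}
The order for the balls of $\ell_r^n$ is due to Defant and Frerick \cite{DF}.

\medskip
\noindent{\bf Lorentz spaces.}
Suppose that $J$ contains all multi-indices with entries in $\{0,1\}$. The concluding theorem of Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Theorem 3.22]{DGMMM} states that
\begin{equation}\label{orders}
K(B_{\ell_{r,s}^n},J)\sim_C
\begin{cases}
(\log n/n)^{1/2}, & 2<r<\infty,\ 1\le s\le\infty,\\
(\log n/n)^{1-1/r}, & 1<r\le 2,\ 1\le s\le r,
\end{cases}
\end{equation}
and that
\begin{equation}\label{gap}
\Big(\frac{\log n}{n}\Big)^{1-1/r}\prec_C K(B_{\ell_{r,s}^n},J)\prec_C\frac{(\log n)^{1-1/s}}{n^{1-1/r}},
\qquad 1<r\le2,\ r<s .
\end{equation}
It also asserts the analogue of \eqref{BPS} for $2<r\le s$. The lower bounds in \cite{DGMMM} pass from unconditional basis constants to Gordon--Lewis constants, then to projection constants, and finally to sums of norms of coefficient functionals, which require a long case analysis. The upper bounds use two inequalities of Bayart \cite{Bayart} for random polynomials, and the limit formula uses \eqref{BPS}.

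The closest later work is by Defant, Galicer and Masty{\l}o \cite{DGM1,DGM2}, who determine the order of the radius for all $r$ and $s$. In \eqref{gap} it is the left side if $r<2$ and the right side if $r=2$. Away from the line $r=2<s$, their lower bound combines a reduction to tetrahedral polynomials with the Gordon--Lewis comparison and estimates of projection constants. Their upper bound uses the Sudakov--Fernique inequality and Gaussian widths.

\medskip
\noindent{\bf Summary of key results.}
Section 1 fixes the notation. Section 2 contains three independent estimates for lattices. The main simplification is Proposition~\ref{cauchy}. It bounds the unconditional constant of the monomials directly, by applying Cauchy's inequality on a torus adapted to each multi-index. This replaces both the chain of local constants and the case analysis. Lemma~\ref{polydisc} gives the sharp constant for $r>2$, so that \eqref{BPS} is proved here and not assumed. Proposition~\ref{random} gives every upper bound from Hoeffding's inequality on a grid. The deepest result we quote is the 1931 inequality of Bohnenblust and Hille, with no information on its constants. These estimates also yield the limit formula for general lattices from \cite[Theorems 2.34 and 2.35]{DGMMM}; see Theorem~\ref{general}.

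In Section 3 we prove \eqref{orders} and \eqref{gap} in full (Theorem~\ref{main}), together with the sharp order for $r<2$ from \cite{DGM2}. We do not reprove the sharper lower bound of \cite{DGM2} on the line $r=2<s$.

The limit clause of \cite[Theorem 3.22]{DGMMM} \emph{is false as printed when $s>r$}, and its condition on $s$ appears to have been reversed. We prove the limit formula for all $1\le s\le r$ and disprove it for every $s>r$ (Theorem~\ref{counter}). Thus each assertion of that theorem is either proved or refuted below. The refutation is not used in the proof of Theorem~\ref{main}.

\section{Background and notation}

Throughout, $n\ge2$. We write $a_n\prec_C b_n$ if $a_n\le Cb_n$ with $C$ independent of $n$, and $a_n\sim_C b_n$ if the reverse estimate holds as well. The conjugate exponent of $p$ is $p'$.

By a \emph{lattice} $X_n=(\CC^n,\|\cdot\|)$ we mean $\CC^n$ with a continuous quasi-norm such that $|z|\le|w|$ coordinatewise implies $\|z\|\le\|w\|$. We denote by $B$ its open unit ball and by $\kappa\ge1$ a constant with $\|z+w\|\le\kappa(\|z\|+\|w\|)$. The lattice is \emph{symmetric} if permutations of the coordinates preserve the quasi-norm. For $S\subset\{1,\dots,n\}$ let $\one_S=\sum_{j\in S}e_j$ and $z_S=\prod_{j\in S}z_j$. Products of vectors are taken coordinatewise, and
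\[
\varphi(k)=\|e_1+\dots+e_k\|,\qquad M_p=\sup_{\|z\|\le1}\|z\|_p .
\]
Expanding the $L$th power of a sum gives
\begin{equation}\label{elem}
\sum_{|S|=L}|z_S|\le\frac{\|z\|_1^L}{L!}.
\end{equation}

Let $\Lambda_T$ be the set of nonzero tetrahedral multi-indices, that is, those with entries in $\{0,1\}$. There are $N_m=\binom{n+m-1}{m}\le n^m$ multi-indices $\alpha\in\mathbb N_0^n$ of order $|\alpha|=m$. Put
\[
t_n=1-n^{-1/n}=(1+o(1))\frac{\log n}{n}.
\]
Since $\sum_m N_mt_n^m=(1-t_n)^{-n}=n$, we have
\begin{equation}\label{count}
N_m\le n\,t_n^{-m}\qquad\text{for all } m .
\end{equation}

For an $m$-homogeneous polynomial $P=\sum_{|\alpha|=m}c_\alpha z^\alpha$ we write $\|P\|_B=\sup_B|P|$, so that $|P(z)|\le\|P\|_B\|z\|^m$. The unconditional constant of the monomials of degree $m$ is
\[
\chi_m=\chi_m(X_n)=\sup\Big\{\sum_{|\alpha|=m}|c_\alpha z^\alpha| : \|P\|_B\le1,\ \|z\|\le1\Big\}.
\]
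If $\|z\|\le1$, then $w\mapsto P(zw)$ has coefficients $c_\alpha z^\alpha$ and is bounded by $\|P\|_B$ on $\DD^n$. Hence every coefficient inequality on the polydisc applies to $(c_\alpha z^\alpha)$. For instance, Parseval's identity and the Cauchy--Schwarz inequality give $\chi_m\le N_m^{1/2}$.

We use the following classical facts.
\begin{itemize}
\item \emph{Wiener's inequality} (see \cite{Bohr,BK}). If $\sum_m a_m\zeta^m$ is bounded by $1$ on $\DD$, then $|a_m|\le1-|a_0|^2$ for $m\ge1$.
\item \emph{Hoeffding's inequality} \cite{Hoeffding}. For independent uniform signs $\varepsilon_i$, real numbers $a_i$ with $\sum a_i^2\le\sigma^2$, and $x>0$, we have $\mathbb P\big(|\sum\varepsilon_ia_i|>x\sigma\big)\le2e^{-x^2/2}$.
\item \emph{The Bohnenblust--Hille inequality} \cite{BH}. For every $k\ge1$ there is a constant $b_k$, independent of $n$, such that every $k$-homogeneous polynomial $P$ satisfies $\|(c_\alpha)\|_{2k/(k+1)}\le b_k\|P\|_{\DD^n}$.
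\end{itemize}

\section{Unconditionality and Bohr radii in lattices}

\subsection{Homogeneous parts}
We start with the usual reduction to homogeneous polynomials, as in \cite{BK}.

\begin{lemma}\label{wiener}
If $0<\rho<1$ and $\sum_{m\ge1}\rho^m\chi_m\le1/2$, then $K(B,J)\ge\rho$ for every $J$.
\end{lemma}

\begin{proof}
Let $f=c_0+\sum_{m\ge1}P_m$ be bounded by $1$ on $B$. Wiener's inequality for the functions $\zeta\mapsto f(\zeta z)$, $z\in B$, gives $\|P_m\|_B\le2(1-|c_0|)$. So on $\rho B$,
\[
\sum_\alpha|c_\alpha z^\alpha|\le|c_0|+2(1-|c_0|)\sum_{m\ge1}\rho^m\chi_m\le1.\qedhere
\]
\end{proof}

In particular $1/(3\sqrt n)\le K(B,J)\le1$. Estimates up to constants therefore need only be checked for large $n$.

\subsection{Estimates by supports}
Two ingredients of the next proof have been used before. Bayart, Defant and Schl\"uters \cite{BDS} obtain the exponent $m-1$ on $\ell_r$ by leaving one variable out of a Cauchy estimate. Monomials are sorted by the size of their support in \cite{DGMMM}, and are compared with the tetrahedral monomial on the same support in \cite[Lemmas 2.3 and 3.2]{DGM1} and \cite[Proposition 4.3]{DGM2}. The choice of the vector $w$ below does both things in one step, for every symmetric lattice.

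\begin{proposition}\label{cauchy}
For every symmetric lattice $X_n$ and every $m\ge1$,
\[
\chi_m\le(6\kappa)^m\sum_{L=0}^{\min\{m-1,\,n\}}\frac{\big(M_1\varphi(L)\big)^L}{L!},
\]
where the term with $L=0$ equals $1$.
\end{proposition}

\begin{proof}
Let $P$ be $m$-homogeneous with $\|P\|_B\le1$, and let $z\ge0$ with $\|z\|\le1$. Fix a multi-index $\beta$ of order $m-1$, with support $S$ of size $L$. Put
\[
w=z+\one_S/\varphi(L)
\]
(with $w=z$ if $L=0$), and choose $u\in\CC^n$ with $|u_j|=z_j$ and $c_{\beta+e_j}u_j\ge0$ for all $j$. For $(\zeta,\omega)\in\TT^n\times\TT$ we have $\|w\zeta+\omega u\|\le\|w+z\|\le3\kappa$. Hence the polynomial $(\zeta,\omega)\mapsto P(w\zeta+\omega u)$ is bounded by $(3\kappa)^m$ on this torus, and so is its coefficient of $\zeta^\beta\omega$:
\[
w^\beta\sum_{j=1}^n(\beta_j+1)\,|c_{\beta+e_j}|\,z_j\le(3\kappa)^m .
\]
Since $w\ge z$ and $w_j\ge1/\varphi(L)$ on $S$, we have $z^\beta\le w^{\beta-\one_S}z_S\le w^\beta\varphi(L)^Lz_S$. Therefore
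\[
\sum_{j=1}^n|c_{\beta+e_j}|\,z^{\beta+e_j}\le(3\kappa)^m\varphi(L)^Lz_S .
\]
Now sum over $\beta$. Every $\alpha$ of order $m$ appears on the left at least once. The multi-indices $\beta$ with a given support correspond to compositions of $m-1$, so there are at most $2^m$ of them. Finally, $\sum_{|S|=L}z_S\le M_1^L/L!$ by \eqref{elem}.
\end{proof}

\subsection{Estimates on the polydisc}
As in \cite{BPS}, we apply the Bohnenblust--Hille inequality in a small degree $k$ and compare two close $L_p$-norms in the remaining variables. Since we let the bound depend on $n$, Blei's mixed-norm inequality is not needed. An elementary fourth moment takes the place of hypercontractivity.

\begin{lemma}\label{polydisc}
Let $m\ge k\ge2$ and $p=2k/(k+1)$. Every $m$-homogeneous polynomial $P$ on $\CC^n$ satisfies
\[
\|(c_\alpha)\|_p\le D\,\|P\|_{\DD^n},\qquad\text{where } D=e\,b_k\,m^k\,2^{m/k}N_{m-k}^{1/(2k)} .
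\]
Moreover,
\begin{equation}\label{DN}
D\,N_m^{1/p'}\le e\,b_k\,m^{k+1}\,2^{m/k}\,t_n^{-m/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be homogeneous of degree at most $m$. A monomial of degree at most $2m$ has at most $4^m$ monomial divisors. The Cauchy--Schwarz inequality for each coefficient of $Q^2$ thus gives $\|Q\|_{L_4}^4=\|Q^2\|_{L_2}^2\le4^m\|Q\|_{L_2}^4$ on $\TT^n$. By H\"older's inequality $\|Q\|_{L_2}^{k+2}\le\|Q\|_{L_p}^{k}\|Q\|_{L_4}^{2}$, and so
\begin{equation}\label{khin}
\|Q\|_{L_2}\le2^{m/k}\|Q\|_{L_p}.
\end{equation}

Assume that $\|P\|_{\DD^n}=1$ and expand
\[
P(w+u)=\sum_\gamma Q_\gamma(w)u^\gamma,\qquad
Q_\gamma(w)=\sum_{|\beta|=m-|\gamma|}\binom{\beta+\gamma}{\gamma}c_{\beta+\gamma}w^\beta .
\]
For $w\in\TT^n$, the polynomial $u\mapsto P(w+u/m)$ is bounded by $(1+1/m)^m\le e$ on $\DD^n$, and so is its $k$-homogeneous part. The Bohnenblust--Hille inequality gives $\sum_{|\gamma|=k}|Q_\gamma(w)|^p\le(e\,b_km^k)^p$. We use H\"older's inequality in $\beta$, then \eqref{khin}, and integrate the last bound in $w$:
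\[
\sum_\alpha|c_\alpha|^p\le\sum_{|\gamma|=k}\ \sum_{|\beta|=m-k}|c_{\beta+\gamma}|^p
\le N_{m-k}^{1-p/2}\sum_{|\gamma|=k}\|Q_\gamma\|_{L_2}^p\le D^p .
\]

For \eqref{DN}, note that $N_d/N_{d-1}\ge n/m$ for $1\le d\le m$, so that $N_{m-k}\le(m/n)^kN_m$. Since $1/(2k)+1/p'=1/2$, the estimate \eqref{count} gives
\[
N_{m-k}^{1/(2k)}N_m^{1/p'}\le(mN_m/n)^{1/2}\le m\,t_n^{-m/2}.\qedhere
\]
\end{proof}

\subsection{Estimates by random signs}
Random polynomials are the standard source of upper bounds \cite{BK,Boas,Bayart}. We need only the degree $m=\lceil\log n\rceil$. Powers of $m$ disappear on taking $m$th roots, so a very crude net suffices.

\begin{proposition}\label{random}
Let $X_n$ be a lattice with $M_\infty\le1$ and $\varphi(n)\le n$. Put $m=\lceil\log n\rceil$ and $\sigma^2=\sup_{z\in B}\sum_{|S|=m}|z_S|^2$. If $J\supset\Lambda_T$, then
\[
K(B,J)\le(1+o(1))\,\frac{m\,\varphi(n)}{\sqrt e\,n}\,\sigma^{1/m},
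\]
where $o(1)$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $n\ge3$ and $P(z)=\sum_{|S|=m}\varepsilon_Sz_S$ with independent uniform signs. Let $G$ be the set of points of $B$ whose coordinates have real and imaginary parts in $\delta\mathbb Z$, where $\delta=n^{-2m}$. Then $|G|\le(3/\delta)^{2n}\le e^{6m^2n}$. At each point of $G$, the real or the imaginary part of $P$ exceeds $4m\sqrt n\,\sigma$ in modulus with probability at most $4e^{-8m^2n}$. Hence we can fix signs with $|P|\le6m\sqrt n\,\sigma$ on $G$.

Given $z\in B$, round its real and imaginary parts towards zero to obtain $w\in G$. The constant vector $x$ with entries $1/\varphi(n)$ has quasi-norm $1$, so $\sigma\ge n^{-m}$ and
\[
|P(z)-P(w)|\le2\delta m\binom nm\le2n^{-m}\le2\sigma .
\]
Thus $\|P\|_B\le8m\sqrt n\,\sigma$. Testing the definition of the Bohr radius on $P$ and on multiples of $x$ gives
\[
K(B,J)^m\binom nm\varphi(n)^{-m}\le8m\sqrt n\,\sigma .
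\]
Take $m$th roots, and use $(8m\sqrt n)^{1/m}\to\sqrt e$ and $\binom nm^{1/m}=(1+o(1))\,en/m$.
\end{proof}

\subsection{Consequences for Bohr radii}
The following statement contains \eqref{BPS}. Its last assertion contains \cite[Theorems 2.34 and 2.35]{DGMMM}.

\begin{theorem}\label{general}
Let $(X_n)$ be a sequence of lattices, $J\supset\Lambda_T$, and $\Delta_n=M_2\,\varphi(n)/\sqrt n$. Then
\[
1-o(1)\le K(B_{X_n},J)\Big/\sqrt{\frac{\log n}{n}}\le(1+o(1))\,\Delta_n .
\]
In particular, the quotient tends to $1$ if $M_2\le M_1/\sqrt n$ for all $n$.
\end{theorem}

\begin{proof}
Fix $0<\theta<1$, put $\rho=\theta\sqrt{t_n}$, and choose $k\ge2$ with $2^{1/k}\theta<1$. The Bohnenblust--Hille and H\"older inequalities give $\chi_m\le b_mN_m^{(m-1)/(2m)}\le b_mn^{(m-1)/2}$. Hence
\begin{equation}\label{fixed}
\lim_{n\to\infty}t_n^{m/2}\chi_m(X_n)=0\qquad\text{for each fixed } m\ge1 .
\end{equation}
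For $m\ge k$, Lemma~\ref{polydisc} and H\"older's inequality give $\chi_m\le DN_m^{1/p'}$. By \eqref{DN},
\[
\rho^m\chi_m\le e\,b_km^{k+1}(2^{1/k}\theta)^m ,
\]
which is summable and independent of $n$. By dominated convergence $\sum_{m\ge1}\rho^m\chi_m\to0$. Lemma~\ref{wiener} shows that $K(B_{X_n},J)\ge\theta\sqrt{t_n}$ for large $n$, and the lower bound follows.

For the upper bound, rescale the quasi-norm so that $M_2=1$; this changes neither the Bohr radius nor $\Delta_n$. If $\varphi(n)>n$, the bound is trivial for $n\ge3$. Otherwise Proposition~\ref{random} applies, and \eqref{elem} gives $\sigma^2\le1/m!\le(e/m)^m$. This is the required estimate.

Finally, suppose that $M_2=1$ and $M_1\ge\sqrt n$. A vector $z$ at which $M_1$ is attained gives equality in $\|z\|_1\le\sqrt n\,\|z\|_2$. So $|z_j|=n^{-1/2}$ for all $j$, and $\Delta_n\le1$.
\end{proof}

\section{Applications to the Lorentz spaces $\ell_{r,s}^n$}

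Let $1<r<\infty$ and $1\le s\le\infty$. From now on constants may depend on $r$ and $s$. As in \cite{DGMMM}, the space $\ell_{r,s}^n$ carries the quasi-norm
\[
\|z\|=\|z\|_{r,s}=\big\|\big(j^{1/r-1/s}z_j^*\big)_{j=1}^n\big\|_s ,
\]
where $z^*$ is the decreasing rearrangement of $|z|$. It is a symmetric lattice with $\kappa$ independent of $n$ (see \cite[Chapter 4]{BS}), with $M_\infty=1$ and $\varphi(n)\le n$. Moreover, $\varphi(k)/k^{1/r}$ has a finite positive limit. Since $z_j^*\varphi(j)\le\|z\|$, we obtain
\begin{equation}\label{lorentz}
\varphi(k)\sim_C k^{1/r},\qquad z_j^*\le Cj^{-1/r}\|z\|,\qquad M_1\le Cn^{1/r'} .
\end{equation}

\subsection{Comparison with the Euclidean norm}

\begin{lemma}\label{euclid}
If $r>2$, or if $r=2$ and $s\le2$, then $\Delta_n\prec_C1$. If $r=2<s$, then $\Delta_n\prec_C(\log n)^{1/2-1/s}$. If $r>2$ and $s\le r$, then $\Delta_n\le1+o(1)$.
\end{lemma}

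\begin{proof}
For $r>2$, \eqref{lorentz} gives $M_2\le Cn^{1/2-1/r}$. For $r=2<s$, H\"older's inequality gives $M_2\le(\sum_{j\le n}1/j)^{1/2-1/s}$.

Now let $r\ge2$, $s\le r$ and $q=\max\{2,s\}$. For $z=z^*$ put $d_k=z_k^s-z_{k+1}^s\ge0$, with $z_{n+1}=0$. Then $(z_j^s)_j=\sum_kd_k(e_1+\dots+e_k)$ and $\|z\|^s=\sum_kd_k\varphi(k)^s$. The triangle inequality in $\ell_{q/s}$ gives $\|z\|_q^s\le\sum_kd_kk^{s/q}$. Therefore
\[
M_2\le n^{1/2-1/q}M_q\le n^{1/2-1/q}\max_{k\le n}\frac{k^{1/q}}{\varphi(k)} .
\]
For $r=2$ the right side is bounded. For $s=r$ all the quotients equal $1$. For $r>2$ and $s<r$ they are asymptotic to a multiple of $k^{1/q-1/r}$, with $q<r$. In the last two cases the maximum is thus $(1+o(1))\,n^{1/q}/\varphi(n)$.
\end{proof}

\subsection{Bohr radii}
We can now prove \cite[Theorem 3.22]{DGMMM}, with the range of the limit formula corrected.

\begin{theorem}\label{main}
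Let $1<r<\infty$, $1\le s\le\infty$ and $J\supset\Lambda_T$, and write $K_n=K(B_{\ell_{r,s}^n},J)$.
\begin{itemize}
\item[(i)] If $r>2$, then $K_n\sim_C\sqrt{\log n/n}$. If moreover $s\le r$, then
\[
\lim_{n\to\infty}K_n\Big/\sqrt{\frac{\log n}{n}}=1 .
\]
\item[(ii)] If $r\le2$ and $s\le r$, then $K_n\sim_C(\log n/n)^{1-1/r}$.
\item[(iii)] If $r\le2$ and $s>r$, then
\[
\Big(\frac{\log n}{n}\Big)^{1-1/r}\prec_C K_n\prec_C\frac{(\log n)^{1-1/s}}{n^{1-1/r}} .
\]
For $r<2$ the left side is the exact order.
\end{itemize}
\end{theorem}

\begin{proof}
For $r\ge2$, all assertions follow from Theorem~\ref{general} and Lemma~\ref{euclid}. Since $1-1/s>1/r'$ when $s>r$, it remains to show that $K_n\sim_C(\log n/n)^{1/r'}$ for $r<2$ and every $s$.

\smallskip
\noindent\emph{The lower bound.} Let $L<m$ and $L\le n$. From $(\log n)^{L+1}/(L+1)!\le e^{\log n}=n$ we get
\[
\frac{n^L}{L!}\le(L+1)\Big(\frac n{\log n}\Big)^{L+1}\le m\Big(\frac n{\log n}\Big)^m .
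\]
By \eqref{lorentz} and $L^L\le e^LL!$, we also have $(M_1\varphi(L))^L/L!\le C^L(n^L/L!)^{1/r'}$. Proposition~\ref{cauchy} now gives a constant $C_1\ge1$ with
\[
\chi_m\le C_1^m\Big(\frac n{\log n}\Big)^{m/r'}\qquad\text{for all } m\ge1 .
\]
Apply Lemma~\ref{wiener} with $\rho=(3C_1)^{-1}(\log n/n)^{1/r'}$.

\smallskip
\noindent\emph{The upper bound.} We estimate $\sigma$ by a generating product, as in \cite[Lemma 3.1]{DGM2}. For $z\in B$, \eqref{lorentz} gives
\[
m^{2m/r}\sum_{|S|=m}|z_S|^2\le\prod_{j=1}^n\big(1+C(m/j)^{2/r}\big)
\le\exp\Big(m\int_0^\infty\log(1+Cx^{-2/r})\,dx\Big).
\]
The integral is finite because $r<2$. Hence $\sigma^{1/m}\prec_Cm^{-1/r}$, and Proposition~\ref{random} gives $K_n\prec_C(m/n)^{1/r'}$ with $m=\lceil\log n\rceil$.
\end{proof}

\subsection{The limit formula in the case $2<r<s$}
In \cite{DGMMM} the limit for $2<r\le s$ is derived from the condition $M_2\le M_1/\sqrt n$. That condition forces the $\ell_1$-norm to be maximal on the ball at a constant vector, which is not the case when $s>r$. We show that the conclusion fails too. The proof averages over permutations of the true maximizer; averages of this kind are used on the line $r=2$ in \cite{DGM2}.

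\begin{theorem}\label{counter}
Let $2<r<s\le\infty$ and $\gamma=1-s'/r'$, so that $0<\gamma\le1/r$. For every index set $J$,
\[
\liminf_{n\to\infty}K(B_{\ell_{r,s}^n},J)\Big/\sqrt{\frac{\log n}{n}}\ \ge\ \Theta:=\Big(\frac{(1-\gamma)^2}{1-2\gamma}\Big)^{1/4}>1 .
\]
\end{theorem}

\begin{proof}
Let $a$ be the positive multiple of $(j^{-\gamma})_{j\le n}$ with $\|a\|=1$. H\"older's inequality gives $\|z\|_1\le\|z\|\,(\sum_{j\le n}j^{-\gamma})^{1/s'}$, with equality for $z=a$. Hence $M_1=\|a\|_1$. Fix $k\ge2$, let $p$ and $D$ be as in Lemma~\ref{polydisc}, and put
\[
\mu=\frac{M_1}{n}+\frac1{\sqrt n},\qquad \nu=\Big(\frac1n\sum_{\sqrt n<j\le n}a_j^p\Big)^{1/p}.
\]
We have $M_1/n\ge1/\varphi(n)$ and $r>2$, so the second term of $\mu$ is negligible. Comparing sums with integrals, we find
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\nu}{\mu}=\eta_p:=\frac{1-\gamma}{(1-p\gamma)^{1/p}} .
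\end{equation}

Let $k\le m\le\sqrt n$. Let $P$ be $m$-homogeneous with $\|P\|_B\le1$, and let $z\ge0$ with $\|z\|\le1$. We claim that
\begin{equation}\label{three}
\sum_{|\alpha|=m}|c_\alpha z^\alpha|^p\le D^p,\qquad
\sum_{|\alpha|=m}|c_\alpha|^p\le D^p\nu^{-pm},\qquad
\sum_{|\alpha|=m}z^\alpha\le N_m\mu^m .
\end{equation}

The first inequality is Lemma~\ref{polydisc}. For the second, apply the first at the point $(a_{\pi(j)})_j$ and average over all permutations $\pi$. Every $\alpha$ of order $m$ majorizes $e_1+\dots+e_m$, so Muirhead's inequality \cite[Theorem 45]{HLP} gives
\[
\mathbb E_\pi\prod_{j=1}^na_{\pi(j)}^{p\alpha_j}\ge\mathbb E_\pi\prod_{j=1}^ma_{\pi(j)}^p\ge\nu^{pm}.
\]
The last step holds because, for $j\le m$, the mean of $a_{\pi(j)}^p$ given $\pi(1),\dots,\pi(j-1)$ is at least $\nu^p$.

For the third inequality, note that $x^d\le x(x+1)\cdots(x+d-1)/d!$ for $0\le x\le1$. Hence the Taylor coefficients of $\prod_j(1-z_j\zeta)^{-1}$ are at most those of $(1-\zeta)^{-\|z\|_1}$. This gives
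\[
\sum_{|\alpha|=m}z^\alpha\le\frac{(M_1+m)^m}{m!}\le\frac{(n\mu)^m}{m!}\le N_m\mu^m ,
\]
and \eqref{three} is proved.

Apply H\"older's inequality to the three sums in \eqref{three} with the weights $1/p^2$, $1/(pp')$ and $1/p'$, which add up to $1$. We obtain
\begin{equation}\label{gain}
\chi_m\le D\,N_m^{1/p'}(\mu/\nu)^{m/p'},\qquad k\le m\le\sqrt n .
\end{equation}

Now fix $0<\theta<\Theta$ and put $\rho=\theta\sqrt{t_n}$. As $k\to\infty$ we have $2^{-1/k}\eta_p^{1/p'}\to\Theta$. So we can choose $k$ and $q<1$ with $\theta\,2^{1/k}\eta_p^{-1/p'}<q$. For large $n$ and $k\le m\le\sqrt n$, the relations \eqref{DN}, \eqref{ratio} and \eqref{gain} give
\[
\rho^m\chi_m\le e\,b_km^{k+1}q^m .
\]
For $m>\sqrt n$ we have $\chi_m^2\le N_m\le e^m(1+\sqrt n)^m$, so that $\rho^m\chi_m\le q^m$ once $n$ is large. By \eqref{fixed} and dominated convergence, $\sum_{m\ge1}\rho^m\chi_m\to0$. Lemma~\ref{wiener} completes the proof.
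\end{proof}

\begin{remark}
The limit depends on the choice among equivalent norms. The other norm mentioned in \cite{DGMMM}, denoted $\|\cdot\|^*_{r,s}$, replaces $z_j^*$ by $j^{-1}\sum_{i\le j}z_i^*$. It does not rescue the printed clause. Indeed, for $s=\infty$ the vector $a=(j^{-1/r}/r')_{j\le n}$ lies in its closed unit ball, and $M_1=n^{1/r'}=(1+o(1))\|a\|_1$. The proof of Theorem~\ref{counter} then applies unchanged.

On the other hand, for $2<r\le s$ the limit formula does hold for the equivalent norm $\big(\|\,|z|^2\|^*_{r/2,s/2}\big)^{1/2}$. For this norm, averaging $|z|^2$ over permutations shows that $\Delta_n\le1$, and Theorem~\ref{general} applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bayart} F.~Bayart, \emph{Maximum modulus of random polynomials}, Q. J. Math. \textbf{63} (2012), 21--39.

\bibitem{BDS} F.~Bayart, A.~Defant and S.~Schl\"uters, \emph{Monomial convergence for holomorphic functions on $\ell_r$}, J. Anal. Math. \textbf{138} (2019), 107--134.

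\bibitem{BPS} F.~Bayart, D.~Pellegrino and J.~B.~Seoane-Sep\'ulveda, \emph{The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$}, Adv. Math. \textbf{264} (2014), 726--746.

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{Boas} H.~P.~Boas, \emph{Majorant series}, J. Korean Math. Soc. \textbf{37} (2000), 321--337.

\bibitem{BK} H.~P.~Boas and D.~Khavinson, \emph{Bohr's power series theorem in several variables}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2975--2979.

\bibitem{BH} H.~F.~Bohnenblust and E.~Hille, \emph{On the absolute convergence of Dirichlet series}, Ann. of Math. (2) \textbf{32} (1931), 600--622.

\bibitem{Bohr} H.~Bohr, \emph{A theorem concerning power series}, Proc. London Math. Soc. (2) \textbf{13} (1914), 1--5.

\bibitem{DF} A.~Defant and L.~Frerick, \emph{The Bohr radius of the unit ball of $\ell_p^n$}, J. Reine Angew. Math. \textbf{660} (2011), 131--147.

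\bibitem{DFOOS} A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es and K.~Seip, \emph{The Bohnenblust--Hille inequality for homogeneous polynomials is hypercontractive}, Ann. of Math. (2) \textbf{174} (2011), 485--497.

\bibitem{DGMMM} A.~Defant, D.~Galicer, M.~Mansilla, M.~Masty{\l}o and S.~Muro, \emph{Local constants and Bohr's phenomenon for Banach spaces of analytic polynomials}, arXiv:2509.26326.

\bibitem{DGM1} A.~Defant, D.~Galicer and M.~Masty{\l}o, \emph{Degree and support size for polynomials -- Part I: $\ell_p$-spaces}, arXiv:2612.07702.

\bibitem{DGM2} A.~Defant, D.~Galicer and M.~Masty{\l}o, \emph{Degree and support size for polynomials -- Part II: Lorentz sequence spaces}, arXiv:2612.07713.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

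\end{thebibliography}

\end{document}
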